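\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newcommand{\Tp}{\mathbb{T}_{\xi}}
\newcommand{\Tn}{\overline{\mathbb{T}}_{\eta}}
\newcommand{\Sp}{\mathbb{S}_{\xi}}
\newcommand{\Sn}{\overline{\mathbb{S}}_{\eta}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Two functional equations for the extended DNLS hierarchy over Jordan pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the derivative nonlinear Schr\"odinger (DNLS) hierarchy, with all its positive and negative flows, for fields in an arbitrary Jordan pair. This covers the scalar, vector and matrix models and all Hermitian symmetric spaces, including the exceptional ones. We derive two local functional equations for two fields, each with one positive and one negative Miwa shift. We prove that they are equivalent to the whole hierarchy under an explicit nondegeneracy condition. For scalar fields the condition always holds, so Vekslerchik's eight equations can be replaced by two, and by one after the complex conjugation reduction. For every other finite-dimensional simple complex Jordan pair the condition cannot be dropped. We also obtain the holonomies and two generating functions of conservation laws in closed form.
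\end{abstract}

\section{Introduction.}

This paper takes up a problem treated by Vekslerchik \cite{V13}: to encode all flows of the DNLS hierarchy \cite{KN78,CLL79,GI83}, positive and negative, in finitely many functional equations. The answer in \cite{V13} is for scalar fields and consists of eight equations for four unknowns. Two describe the positive flows, two describe the negative flows, and four couple them. We start from the multicomponent form of the Mikhailov--Fokas--Lenells system \cite{GIK80,LF09},
\begin{equation}\label{FL}
q_{xy}=q-\{q\,r\,q_y\},\qquad r_{xy}=r+\{r\,q\,r_y\}.
\end{equation}
The braces denote the triple product of a Jordan pair, for instance $\{abc\}=2abc$ for scalars and $\{abc\}=abc+cba$ for rectangular matrices. System \eqref{FL} has two series of symmetries, the Gerdjikov--Ivanov flows and the potential Kaup--Newell flows. We call \eqref{FL} together with both series the \emph{extended DNLS hierarchy}. For scalars it is gauge equivalent to the hierarchy of \cite{V13}.

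DNLS systems on Hermitian symmetric spaces and Jordan pairs go back to \cite{F84,ASY99}, and \eqref{FL} was studied on symmetric spaces in \cite{GI21}. Functional representations of the positive flows were found in \cite{V02} for scalars and in \cite{DM06} for associative algebras. The method of \cite{DM06} relies on the associative product. Negative and mixed flows of the matrix AKNS hierarchy were treated in \cite{DM10}. M\"uller-Hoissen and Ye \cite{MY26} have recently developed that construction and its Kaup--Newell dual, again over associative algebras. They find that the mixed AKNS flows are compatible once the two pure hierarchies are imposed.

We have three aims. The first is to show that, over \emph{any} Jordan pair, the extended hierarchy implies
\begin{subequations}\label{main}
\begin{align}
(1-\xi\eta)\,(\Tp\Tn q)^{\xi r}-(\Tp q)^{\xi r}&=\Tn q-q, \label{main-q}\\
(1-\xi\eta)\,(\Sp\Sn r)^{\xi q}-(\Sp r)^{\xi q}&=\Sn r-r. \label{main-r}
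\end{align}
\end{subequations}
Here $\Tp$ and $\Tn$ are the Miwa shifts of the positive and negative times, and $\Sp$ and $\Sn$ are their inverses. The symbol $a^b$ is the quasi-inverse, which equals $(1-ab)^{-1}a$ for matrices. The equations contain no derivatives, auxiliary fields or nonlocal potentials.

The second aim is the converse (section \ref{sec-mix}). We prove that the mixed equations \eqref{main} by themselves force all positive and all negative flows, provided the solution is nondegenerate. We also show that, among finite-dimensional simple complex Jordan pairs, this proviso can be omitted exactly in the scalar case. The third aim is to describe the conservation laws (section \ref{sec-cl}).

For numerical $\xi$ and $\eta$, system \eqref{main} is a lattice version of \eqref{FL}. Lattice Mikhailov and Thirring models are known \cite{NCQ83,T24,ZMZ26}, and we claim no novelty for the scalar or matrix lattice equation as such. What is new, to our knowledge, is the representation over all Jordan pairs and the sharp converse.

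\section{Zero-curvature representation of the extended hierarchy.}\label{sec-zcr}

Let $\cP=(\cP^+,\cP^-)$ be a Jordan pair over a field of characteristic zero \cite{L75}. For $a,c\in\cP^\pm$ and $b\in\cP^\mp$ put
\begin{gather*}
Q(a)b=\tfrac12\{aba\},\qquad B(a,b)c=c-\{abc\}+Q(a)Q(b)c,\\
a^b=B(a,b)^{-1}\bigl(a-Q(a)b\bigr)=a+Q(a)b+Q(a)Q(b)a+\dots
\end{gather*}
All quasi-inverses below exist as formal power series. They satisfy \cite[\S3]{L75}
\begin{equation}\label{qi}
(a^{b})^{b'}=a^{b+b'},\qquad a^b=a+Q(a)b^a,\qquad (sa)^b=s\,a^{sb}\quad(s\text{ scalar}).
\end{equation}

Let $\g=\cP^+\oplus\g_0\oplus\cP^-$ be the Tits--Kantor--Koecher Lie algebra. Its subspaces $\cP^\pm$ are abelian, and $[[a,b],c]=-\{abc\}$. The subalgebra $\g_0$ is spanned by the derivations $[a,b]$ of $\cP$ and by the derivation $h$ equal to $\pm1$ on $\cP^\pm$. We write $E(A)=\exp\ad A$, and we call an automorphism \emph{graded} if it fixes $h$. For $a\in\cP^+$ and $b\in\cP^-$ one has the Gauss relations \cite[Theorem 1.4]{L95}
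\begin{equation}\label{gauss}
E(a)E(b)=E(b^a)\,\beta(a,b)\,E(a^b),\qquad
E(b)E(a)=E(a^b)\,\beta(a,b)^{-1}E(b^a).
\end{equation}
Here $\beta(a,b)$ is the graded automorphism equal to $B(a,b)$ on $\cP^+$ and to $B(b,a)^{-1}$ on $\cP^-$. If $m$ is graded, the factors of a product $E(b)\,m\,E(a)$ or $E(a)E(b)\,m$ are unique. Indeed, $E(b)$ and $m$ preserve $\g_0\oplus\cP^-$, while $E(a)h=h-a$ and $E(b)h=h+b$.

The fields $q\in\cP^+$ and $r\in\cP^-$ depend on times $t_j,\bar t_k$ with $j,k\ge1$. Thus $\cP$ is typically a pair of smooth functions or of formal power series. We set $\partial_j=i\,\partial/\partial t_j$ and $\bar\partial_k=i\,\partial/\partial\bar t_k$, and use only that these are commuting derivations of $\cP$. The subscripts $x$ and $y$ denote $\partial_1$ and $\bar\partial_1$. The Miwa shifts are the formal series
\[
\Tp=\exp\sum_{j\ge1}\frac{\xi^j}{j}\partial_j,\qquad
\Tn=\exp\sum_{k\ge1}\frac{\eta^k}{k}\bar\partial_k .
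\]
We abbreviate $w=q+r$ and $\Delta=\Tn-1$.

System \eqref{FL} reads $w_{xy}=w+[[q,r],w_y]$. It says that the operators $\nabla_1=\partial_1-\ad L$ and $\bar\nabla_1=\bar\partial_1-\ad\bar L$ commute, where
\[
L=\lambda^2h+\lambda(r-q)+[q,r],\qquad \bar L=\lambda^{-2}h+\lambda^{-1}w_y .
\]

To define the higher flows we use the formal diagonalization of Drinfeld and Sokolov \cite{DS85}. Let $\delta$ be a derivation, let $A=A^++A^0+A^-$ be $\g$-valued, and let $W=E(X)E(Y)$ with $X$ in $\cP^+$ and $Y$ in $\cP^-$. We say that $W$ \emph{diagonalizes} $\delta-\ad A$ if $W^{-1}(\delta-\ad A)W=\delta-\ad A'$ with $A'$ in $\g_0$. In components this means
\begin{equation}\label{ric}
\delta X=A^++[A^0,X]+Q(X)A^-,\qquad \delta Y=A^-+[A',Y],\qquad A'=A^0-[X,A^-].
\end{equation}
For $\nabla_1$ these equations determine, recursively and uniquely, odd series in $\lambda^{-1}$,
\[
X=\lambda^{-1}q+\dots,\qquad Y=\lambda^{-1}r+\dots
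\]
For $\bar\nabla_1$ they determine odd series in $\lambda$,
\[
\bar X=-\lambda q_y+\dots,\qquad \bar Y=\lambda r_y+\dots
\]
From now on $W=E(X)E(Y)$ and $\bar W=E(\bar X)E(\bar Y)$ refer to these series. Put
\begin{align*}
R&=Wh=\sum_{n\ge0}\lambda^{-n}R_n=h+\lambda^{-1}(r-q)+\lambda^{-2}[q,r]+\dots,\\
\bar R&=\bar Wh=\sum_{n\ge0}\lambda^{n}\bar R_n=h+\lambda w_y+\dots
\end{align*}
In these series, and in the connections derived from them, even powers of $\lambda$ have coefficients in $\g_0$ and odd powers have coefficients in $\cP^+\oplus\cP^-$.

The extended DNLS hierarchy consists of \eqref{FL} and
\begin{equation}\label{flows}
\partial_jw=-R_{2j+1},\qquad \bar\partial_kw=\bar R_{2k-1},\qquad j,k\ge1 .
\end{equation}
Its first nontrivial members are the Gerdjikov--Ivanov and potential Kaup--Newell equations,
\begin{equation}\label{second}
\partial_2q=q_{xx}+2Q(q)\bigl(r_x-Q(r)q\bigr),\qquad
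\bar\partial_2q=q_{yy}+2Q(q_y)r_y .
\end{equation}
The corresponding connections are
\[
\nabla_j=\partial_j-\ad L_j,\quad L_j=(\lambda^{2j}R)_{\ge0},\qquad
\bar\nabla_k=\bar\partial_k-\ad\bar L_k,\quad \bar L_k=(\lambda^{-2k}\bar R)_{<0},
\]
where the subscripts select powers of $\lambda$.

Let $\cJ$ be the Jordan pair generated by symbols $q,r$ and their $x$- and $y$-derivatives, subject only to \eqref{FL} and its differential consequences. The next statement is of a standard kind. It is proved in Appendix \ref{app-flows}.

\begin{proposition}\label{prop-flows}
Formulas \eqref{flows} define pairwise commuting derivations of $\cJ$. All operators $\nabla_j$ and $\bar\nabla_k$ commute, and each of them is diagonalized both by $W$ and by $\bar W$. The hierarchy is invariant under the mirror symmetry
\[
q\leftrightarrow r,\qquad \partial_j\to-\partial_j,\qquad \bar\partial_k\to-\bar\partial_k .
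\]
\end{proposition}

Thus $\cJ$ carries a universal solution of the hierarchy. The assertions about $\nabla_j$ and $\bar\nabla_k$ hold, with the same proof, for any other solution. By Taylor's formula, every solution of \eqref{FL} extends uniquely to a solution of the hierarchy that is a formal power series in the higher times.

\section{Holonomy representation.}\label{sec-hol}

Following the idea of \cite{DM06,V13}, we pass from the connections to their holonomies along the Miwa shifts,
\[
M(\xi)=\Tp\exp\Bigl(-\sum_j\frac{\xi^j}{j}\nabla_j\Bigr),\qquad
\bar M(\eta)=\Tn\exp\Bigl(-\sum_k\frac{\eta^k}{k}\bar\nabla_k\Bigr).
\]
By Proposition \ref{prop-flows}, the operators $M(\xi)^{-1}\Tp$ and $\bar M(\eta)^{-1}\Tn$ form a commuting family. In particular,
\begin{equation}\label{comm}
(\Tp\bar M)\,M=(\Tn M)\,\bar M ,
\end{equation}
and there are similar relations for two positive or two negative shifts. Since $W$ diagonalizes all $\bar\nabla_k$ and $\bar L_k=O(\lambda^{-1})$, we also have
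\begin{equation}\label{MW}
\bar M\,W=(\Tn W)\,m,\qquad m\text{ graded},\quad m=1+O(\lambda^{-2}).
\end{equation}

The holonomies and the series $X,\bar X$ can be computed explicitly. Below, $\varphi^{h}$ is the graded automorphism that multiplies $\cP^\pm$ by $\varphi^{\pm1}$.

\begin{proposition}\label{prop-hol}
For every solution of the hierarchy,
\begin{align}
M(\xi)&=E\bigl(\lambda\xi\,r^{\xi\Tp q}\bigr)\,\beta(\Tp q,\xi r)\,(1-\xi\lambda^2)^{-h}\,E\bigl(-\lambda\xi\,(\Tp q)^{\xi r}\bigr),\label{Mp}\\
\bar M(\eta)&=E(\lambda^{-1}\Delta r)\,(1-\eta\lambda^{-2})^{-h}\,E(\lambda^{-1}\Delta q),\label{Mn}
\end{align}
and
\begin{equation}\label{XX}
X=\lambda^{-1}(\Tp q)^{\xi r}\big|_{\xi=\lambda^{-2}},\qquad
\bar X=-\lambda^{-1}\Delta q\,\big|_{\eta=\lambda^{2}} .
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app-hol}. It uses the relations \eqref{gauss} in place of an associative product.

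\section{Positive and negative subhierarchies.}\label{sec-pure}

Insert \eqref{XX} into the first equation of \eqref{ric}. For $X$ and $\nabla_1$ the result is
\begin{equation}\label{pos}
z-q=\xi\bigl(z_x+\{q\,r\,z\}-Q(z)r\bigr),\qquad z=(\Tp q)^{\xi r}.
\end{equation}
For $\bar X$ and $\bar\nabla_1$ we get the first of the equations
\begin{equation}\label{neg}
\eta\,\Tn q_y=\Delta q-Q(\Delta q)\,r_y,\qquad
\eta\,r_y=\Delta r-Q(\Delta r)\,\Tn q_y .
\end{equation}
The second is its mirror image, shifted by $\Tn$.

For $j\ge2$, the coefficient of $\xi^j$ in \eqref{pos} expresses $\partial_jq$ through derivatives with respect to lower times. The coefficients of \eqref{neg} do the same for $\bar\partial_kq$ and $\bar\partial_kr$. The same expressions hold in $\cJ$, so induction on $j$ and $k$ gives the following Jordan counterpart of the results of \cite{V02,DM06}.

\begin{proposition}\label{prop-pure}
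Over any Jordan pair, the extended hierarchy is equivalent to the system formed by \eqref{FL}, \eqref{neg}, \eqref{pos} and the mirror image of \eqref{pos}.
\end{proposition}

\section{Mixed subhierarchy.}\label{sec-mix}

We now show that the two equations \eqref{main} can replace the system of Proposition \ref{prop-pure}. Given a solution of \eqref{FL}, define two operators on $\cP^+\oplus\cP^-$,
\[
N=1+\ad(w_y)\ad(r-q),\qquad \bar N=1+\ad(r-q)\ad(w_y).
\]
We call the solution \emph{nondegenerate} if each of the linear systems
\begin{align}
\omega_y&=0, & N\omega&=0,\label{deg-p}\\
\omega_x&=[[q,r],\omega], & \bar N\omega&=0,\label{deg-n}
\end{align}
has only the zero solution $\omega=\omega^++\omega^-\in\cP^+\oplus\cP^-$.

This is a mild requirement. For smooth functions with values in a finite-dimensional pair, it holds if $\det N\det\bar N\ne0$ on a dense set. For analytic functions on a connected domain, one such point is enough. The first equations in \eqref{deg-p} and \eqref{deg-n} are linear ordinary differential equations. Hence it is also enough that $\det N\neq0$ somewhere on each $y$-line and $\det\bar N\ne0$ somewhere on each $x$-line. This is the case if $|w|\,|w_y|\to0$ along these lines.

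By the \emph{scalar case} we mean that $\cP^+=\cP^-$ is a commutative algebra without nilpotents and $Q(a)b=a^2b$. Smooth complex functions and formal power series are included. Our main result is the following.

\begin{proposition}\label{prop-main}
Let $\cP$ be any Jordan pair with commuting derivations $\partial_j$, $\bar\partial_k$.
\begin{enumerate}
\item[(i)] Every solution of the extended DNLS hierarchy satisfies \eqref{main}.
\item[(ii)] Every solution of \eqref{main} satisfies \eqref{FL}. If it is nondegenerate, it solves the whole extended hierarchy.
\item[(iii)] In the scalar case every solution of \eqref{FL} is nondegenerate. Hence \eqref{main} is equivalent to the extended hierarchy.
\item[(iv)] For functions with values in any simple complex Jordan pair $P$ with $1<\dim P^+<\infty$, system \eqref{main} has solutions that do not solve the hierarchy.
\end{enumerate}
\end{proposition}

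\subsection{Proof of (i).}

By \eqref{Mn},
\[
\bar MW=E(\lambda^{-1}\Delta r)\,E(Z)\,(1-\eta\lambda^{-2})^{-h}E(Y),\qquad
Z=\frac{X+\lambda^{-1}\Delta q}{1-\eta\lambda^{-2}} .
\]
Apply the second relation \eqref{gauss} to the first two factors and compare with \eqref{MW}. Uniqueness of the factorization gives $\Tn X=Z^{\lambda^{-1}\Delta r}$. By \eqref{XX}, with $\xi=\lambda^{-2}$, this reads
\begin{equation}\label{mob}
(\Tp\Tn q)^{\xi\Tn r}=\left[\frac{(\Tp q)^{\xi r}+\Delta q}{1-\xi\eta}\right]^{\xi\Delta r}.
\end{equation}
Take the quasi-inverse of both sides with respect to $-\xi\Delta r$. By the first identity in \eqref{qi} the result is \eqref{main-q}. Its mirror image is \eqref{main-r}.

\subsection{Proof of (ii).}

The coefficient of $\xi$ in \eqref{main-q} is
\begin{equation}\label{xi1}
\Delta q_x-\eta\,\Tn q+Q(\Tn q)r-Q(q)r=0 .
\end{equation}
The coefficient of $\eta$ in \eqref{xi1} is the first equation \eqref{FL}. The second one comes from \eqref{main-r} in the same way. Hence the solution defines a homomorphism $\pi:\cJ\to\cP$ that commutes with $\partial_1$ and $\bar\partial_1$. We must show that $\pi$ commutes with every other flow $\delta$.

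The map $\delta\pi-\pi\delta$ obeys the Leibniz rule and commutes with $\partial_1$ and $\bar\partial_1$. So it suffices to prove that
\[
\omega=(\delta\pi-\pi\delta)w
\]
vanishes. Both $\delta\pi w$ and $\pi\delta w$ satisfy the linearization of \eqref{FL}. Therefore
\begin{equation}\label{lin}
\omega_{xy}=\omega+[[\omega,r-q],w_y]+[[q,r],\omega_y].
\end{equation}

Let $\delta=\partial_j$, and assume inductively that $\pi$ commutes with $\partial_1,\dots,\partial_{j-1}$. Every nonlinear term of \eqref{main-q} carries an explicit factor $\xi$. So the coefficient of $\xi^j\eta$ equals $\partial_jq_y/j$ plus terms that involve only $\partial_1,\dots,\partial_{j-1}$ and $\bar\partial_1$. This coefficient vanishes in $\cP$ by hypothesis, and in $\cJ$ by (i). Subtracting the two relations gives $\omega^+_y=0$. Likewise \eqref{main-r} gives $\omega^-_y=0$. Now \eqref{lin} reduces to $N\omega=0$. Thus $\omega$ solves \eqref{deg-p}, and $\omega=0$.

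Let $\delta=\bar\partial_k$, and assume that $\pi$ commutes with $\bar\partial_1,\dots,\bar\partial_{k-1}$. The coefficient of $\eta^k$ in \eqref{xi1} equals
\[
\bigl(\bar\partial_kq_x+\{q\,r\,\bar\partial_kq\}\bigr)/k
\]
plus terms that involve only $\partial_1$ and $\bar\partial_1,\dots,\bar\partial_{k-1}$. The same subtraction, applied to this equation and to its mirror image, gives $\omega_x=[[q,r],\omega]$. Differentiate this relation in $y$, use $[q,r]_y=[w_y,r-q]$, and compare with \eqref{lin}. By the Jacobi identity,
\[
0=\omega+[[\omega,r-q],w_y]-[[w_y,r-q],\omega]=\omega+[[\omega,w_y],r-q]=\bar N\omega .
\]
Thus $\omega$ solves \eqref{deg-n}, and $\omega=0$.

\subsection{Proof of (iii).}

In characteristic zero, the minimal prime ideals of a commutative algebra are stable under derivations. If there are no nilpotents, their intersection is zero. We may therefore assume that there are no zero divisors.

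Suppose that $\omega\ne0$ solves \eqref{deg-p}. The equation $N\omega=0$ reads
\[
\omega^+=2\sigma q_y,\qquad \omega^-=-2\sigma r_y,\qquad \sigma=r\omega^++q\omega^- .
\]
Hence $\sigma\ne0$ and
\begin{equation}\label{one}
2(rq_y-qr_y)=1 .
\end{equation}
Since $\omega_y=0$, we have $\sigma_y=r_y\omega^++q_y\omega^-=0$, and so $q_{yy}=r_{yy}=0$. Differentiating the first equation \eqref{FL} twice in $y$ now gives $q_y^2r_y=0$. If $q_y=0$, then \eqref{FL} gives $q=0$. If $r_y=0$, it gives $r=0$. Both contradict \eqref{one}.

Suppose that $\omega\neq0$ solves \eqref{deg-n}. The equation $\bar N\omega=0$ reads
\[
\omega^+=2\sigma q,\qquad \omega^-=2\sigma r,\qquad \sigma=q_y\omega^--r_y\omega^+ .
\]
Again $\sigma\ne0$ and \eqref{one} holds, so $q\ne0$ and $r\ne0$. From $\omega^\pm_x=\mp2qr\,\omega^\pm$ and \eqref{FL} we obtain $\sigma_x=q\omega^--r\omega^+=0$. Hence $q_x=-2q^2r$ and $r_x=2qr^2$. Substituting these into \eqref{FL} gives
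\[
q\bigl(1+2(qr)_y\bigr)=0,\qquad r\bigl(1-2(qr)_y\bigr)=0 ,
\]
which is impossible.

\subsection{Proof of (iv).}

We use the Peirce decomposition \cite[\S5]{L75} with respect to a primitive idempotent $(c^+,c^-)$ of $P$, so that $Q(c^\pm)c^\mp=c^\pm$. The Peirce $2$-space is $(\mathbb{C}c^+,\mathbb{C}c^-)$. If the Peirce $1$-space were zero, the $2$-space would be a proper ideal of $P$. Hence there is an element $p\ne0$ of $P^+$ with
\[
\{c^+c^-p\}=p,\qquad Q(c^-)p=0,\qquad Q(c^-)Q(p)c^-=0 .
\]
For $a=\mu c^++gp$ and $b=\nu c^-$ these rules give $B(b,a)c^-=(1-\mu\nu)^2c^-$. Together with \eqref{qi} this yields
\begin{equation}\label{peirce}
b^a=\frac{\nu c^-}{1-\mu\nu},\qquad
a^b=\frac{\mu c^++gp+\nu g^2Q(p)c^-}{1-\mu\nu}.
\end{equation}

Let $\theta$ be the linear function with $\partial_j\theta=(-1)^j$ and $\bar\partial_k\theta=-(-1)^k$. Then $\Tp e^\theta=e^\theta/(1+\xi)$ and $\Tn e^\theta=(1+\eta)e^\theta$. Take an \emph{arbitrary} function $f$ of the positive times and put
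\[
q=e^{\theta}c^++fp,\qquad r=e^{-\theta}c^- .
\]
Write $F=(1+\xi)\bigl[(\Tp f)p+\xi e^{-\theta}(\Tp f)^2Q(p)c^-\bigr]$. Formulas \eqref{peirce} give
\begin{align*}
(\Tp q)^{\xi r}&=e^\theta c^++F, & (1-\xi\eta)(\Tp\Tn q)^{\xi r}&=(1+\eta)e^\theta c^++F,\\
(\Sp r)^{\xi q}&=r, & (1-\xi\eta)(\Sp\Sn r)^{\xi q}&=(1+\eta)r .
\end{align*}
So \eqref{main} holds. On the other hand $r_x=r=Q(r)q$, and the first equation \eqref{second} reduces to $\partial_2f=f_{xx}$. This fails for $f=t_2$. The proof of Proposition \ref{prop-main} is complete. \qed

\medskip
As a consequence, every nondegenerate solution of \eqref{FL} has exactly one extension to a solution of \eqref{main} that is a formal power series in the higher times. Existence follows from (i). Uniqueness follows from (ii), because any such extension is again nondegenerate. Indeed, the lowest-degree coefficients of a nonzero solution of \eqref{deg-p} or \eqref{deg-n} would solve the same system for the initial data.

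\subsection{Examples.}

\subsubsection*{Example 1: the scalar hierarchy of \cite{V13}.}

In the scalar case we represent $a\in\cP^+$, $b\in\cP^-$ and $h$ by the $2\times2$ matrices $aE_{12}$, $-bE_{21}$ and $E_{11}$. Put
\[
G=(1-\xi r\,\Tp q)^{-1},\qquad \gamma=1+\eta^{-1}\Delta q\,\Delta r .
\]
Up to constant scalar factors, \eqref{Mp} and \eqref{Mn} become
\begin{equation}\label{2x2}
\begin{pmatrix}G^{-1}&-\lambda\xi\,\Tp q\\-\lambda\xi r&G-\lambda^2\xi\end{pmatrix},\qquad
\begin{pmatrix}1&\lambda^{-1}\Delta q\\-\lambda^{-1}\Delta r&1-\lambda^{-2}\eta\gamma\end{pmatrix}.
\end{equation}
The determinants are $1-\xi\lambda^2$ and $1-\eta\lambda^{-2}$. They do not depend on the times, so \eqref{comm} and its two analogues hold for these matrices exactly, and not just up to a factor.

The lowest powers of $\lambda$ in these relations say that the operators $G^{-1}\Tp$ and $\gamma^{-1}\Tn$ form a commuting family. Their logarithms define a flat scalar connection. A local flat section $\Psi$ satisfies $\Tp\Psi=G\Psi$ and $\Tn\Psi=\gamma\Psi$. Set
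\[
U=\Psi q,\qquad V=r/\Psi,\qquad u=\Psi q_y,\qquad v=-r_y/\Psi .
\]
Solving \eqref{neg} gives $\Tn q_y=\Delta q/(\eta\gamma)$ and $r_y=\Delta r/(\eta\gamma)$. Therefore the gauge transformation by $\left(\begin{smallmatrix}0&-1/(\lambda\Psi)\\1&0\end{smallmatrix}\right)$, with $\zeta=-\lambda^2$, turns \eqref{2x2} into
\[
\frac1G\begin{pmatrix}\zeta\xi+G&\xi V\\-\zeta\xi\,\Tp U&1\end{pmatrix},\qquad
\begin{pmatrix}\zeta^{-1}\eta+g&\zeta^{-1}\eta v\\-\eta\,\Tn u&1\end{pmatrix},
\]
where $G=1+\xi V\,\Tp U$ and $g=1/\gamma=1+\eta v\,\Tn u$. These are the holonomy matrices of \cite{V13}, and their commutativity conditions are the eight equations of that paper.

Conversely, take a solution of those eight equations, with its potential $\Psi$, and put $q=U/\Psi$ and $r=\Psi V$. Two of the equations, $g\Tn U-U=\eta\Tn u$ and $gV-\Tn V=\eta v$, become
\[
\eta\,\Tn u=\Psi\Delta q,\qquad \eta v=-g\,\Delta r/\Psi .
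\]
So the inverse gauge transformation leads back to \eqref{2x2}. At $\lambda^2=1/\xi$ the first matrix in \eqref{2x2} has the right null vector $\bigl(\lambda^{-1}(\Tp q)^{\xi r},1\bigr)^T$. Applying \eqref{comm} to it gives \eqref{mob}, and hence \eqref{main-q}. The left null vector $\bigl(\lambda^{-1}r^{\xi\Tp q},1\bigr)$ gives \eqref{main-r} in the same way. Thus the eight equations of \cite{V13} are locally equivalent to the two equations \eqref{main}.

\subsubsection*{Example 2: complex conjugation.}

Let $*$ be a conjugate-linear involution that exchanges $\cP^+$ and $\cP^-$ and preserves triple products. For real times and real $\xi,\eta$, it turns $\Tp,\Tn$ into $\Sp,\Sn$. Under the reduction $r=\varepsilon q^*$ with $\varepsilon=\pm1$, equation \eqref{main-r} is therefore the conjugate of \eqref{main-q}. By Proposition \ref{prop-main}(iii), the reduced scalar hierarchy is equivalent to \emph{one} equation for one complex function,
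\[
\frac{(1-\xi\eta)\,\Tp\Tn q}{1-\varepsilon\xi\,q^*\,\Tp\Tn q}-\frac{\Tp q}{1-\varepsilon\xi\,q^*\,\Tp q}=\Tn q-q .
\]

\subsubsection*{Example 3: Hermitian symmetric spaces.}

For rectangular, symmetric or skew-symmetric matrices, one substitutes $a^b=(1-ab)^{-1}a$ into \eqref{main}. For complex quadrics the fields are vectors, and
\[
Q(a)b=(a\cdot b)a-\tfrac12(a\cdot a)b,\qquad
a^b=\frac{a-\frac12(a\cdot a)\,b}{1-a\cdot b+\frac14(a\cdot a)(b\cdot b)} .
\]
Proposition \ref{prop-main} applies equally to the pairs of dimensions $16$ and $27$ attached to $E_6$ and $E_7$. These cannot be embedded in a pair with product $abc+cba$.

\subsubsection*{Example 4: KP solutions in the degenerate case.}

Let $q$ be a column and $r$ a row, both of length two. With $\theta$ as in the proof of (iv), put
\[
q=(\Omega e^\theta,\ \psi)^T,\qquad r=\Omega^{-1}(e^{-\theta},\ -\chi).
\]
Suppose that $\Omega,\psi,\chi$ depend only on the positive times and satisfy
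\begin{equation}\label{sep}
\Tp\Omega-\Omega=\xi\,\chi\,\Tp\psi .
\end{equation}
Put $\rho=\Tp(\Omega e^\theta)/(\Omega e^\theta)$. Then
\[
1-\xi r\,\Tp q=\rho,\qquad
1-\xi r\,\Tp\Tn q=1-\xi(\Sn r)\,\Tp q=(1-\xi\eta)\rho ,
\]
and both equations \eqref{main} follow. Relation \eqref{sep} holds for an eigenfunction $\psi$, an adjoint eigenfunction $\chi$ and their squared eigenfunction potential $\Omega$, for any solution of the KP hierarchy \cite{ANP98}. So, without the nondegeneracy condition, the two-component system \eqref{main} admits solutions built from arbitrary KP solutions.

\section{Conservation laws.}\label{sec-cl}

Let the fields take values in a finite-dimensional pair $P$. For an element of $\g_0$, let $\tr$ denote its trace on $P^+$, and put $\langle a,b\rangle=-\tr[a,b]$.

Let $\delta-\ad A$ be any of the operators $\nabla_j$, $\bar\nabla_k$, and let $Z$ stand for $X$ or $\bar X$. By \eqref{ric}, the diagonal forms of $L$ and $A$ are
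\[
L'=\lambda^2h+[q-\lambda Z,r],\qquad A'=A^0-[Z,A^-].
\]
By Proposition \ref{prop-flows} they satisfy $\delta L'-A'_x+[L',A']=0$. Taking the trace gives
\begin{equation}\label{cl}
\delta\,\langle\lambda Z-q,\,r\rangle=\partial_1\bigl(\tr A^0+\langle Z,A^-\rangle\bigr).
\end{equation}
Now insert \eqref{XX}. For $Z=\bar X$ the density is $-\langle\Tn q,r\rangle$ with $\eta=\lambda^2$, so in particular $\langle q,r\rangle$ is a conserved density. Adding it to the density for $Z=X$ proves the following statement.

\begin{proposition}
All coefficients of the series
\[
\bigl\langle(\Tp q)^{\xi r},\,r\bigr\rangle\qquad\text{and}\qquad\bigl\langle\Tn q,\,r\bigr\rangle
\]
are conserved densities of all positive and negative flows. Their fluxes are local and are obtained from \eqref{cl}.
\end{proposition}

In the scalar case the first series equals $2V\,\Tp U$, which is twice the generating function of \cite{V13}.

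\section{Conclusion.}

The two local equations \eqref{main} hold for the extended DNLS hierarchy over every Jordan pair, and they imply the hierarchy for all nondegenerate solutions. For scalar fields they are equivalent to it without restriction. No other finite-dimensional simple complex pair has this property. When an unrestricted description is needed for such pairs, it is given by Proposition \ref{prop-pure}.

We have not classified the degenerate solutions of \eqref{main}. Example 4 suggests that such a classification involves hierarchies in $2+1$ dimensions. We have also treated the Miwa shifts only as formal series. It would be useful to have a tau-function form of \eqref{main} for the exceptional pairs, since it could lead to explicit solutions like the scalar ones of \cite{V13}.

\appendix

\section{Proof of Proposition \ref{prop-flows}.}\label{app-flows}

\emph{Diagonalization.} Let $\delta$ be a derivation that commutes with $\partial_1$. Let $A$ be a Laurent polynomial such that $\delta-\ad A$ commutes with $\nabla_1$. Conjugate both operators by $W$. Then $L$ becomes $L'=\lambda^2h+O(1)$, with values in $\g_0$. Let $C$ be the $(\cJ^+\oplus\cJ^-)$-part of the transformed $A$. Commutativity gives $C_x=[L',C]$. So the highest coefficient of $C$ commutes with $h$, which forces $C=0$.

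Thus $W$ diagonalizes $\delta-\ad A$. A diagonal operator annihilates $h$, so $\delta R=[A,R]$. The same argument applies to $\bar\nabla_1$, $\bar W$ and $\bar R$. In particular, $\nabla_1$ and $\bar\nabla_1$ annihilate both $R$ and $\bar R$.

\emph{The flows are symmetries.} Write $\lambda^{2j}R=D-C$, or $\lambda^{-2k}\bar R=C-D$, where $D$ contains the nonnegative powers of $\lambda$ and $C$ the negative ones. In both cases $C=\lambda^{-1}K+O(\lambda^{-2})$, where $K$ is the right-hand side in \eqref{flows}. Put $A=L_j=D$ in the first case and $A=\bar L_k=C$ in the second.

By the previous step, $\nabla_1D=\nabla_1C$ and $\bar\nabla_1D=\bar\nabla_1C$. The series $\nabla_1D$ has no negative powers of $\lambda$. The series $\bar\nabla_1D$ has no powers below $\lambda^{-1}$, because the constant term of $D$ lies in $\g_0$. Hence
\[
\nabla_1A=(\nabla_1C)_{\ge0}=\lambda[K,h]+[K,r-q],\qquad
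\bar\nabla_1A=(\bar\nabla_1C)_{\ge-1}=\lambda^{-1}K_y .
\]
The right-hand sides are the variations $\delta L$ and $\delta\bar L$ produced by $\delta w=K$. For $j=1$ this shows that $K=w_x$.

The variation of $L_y-\bar L_x+[L,\bar L]$ is therefore
\[
\bar\nabla_1\delta L-\nabla_1\delta\bar L=[\bar\nabla_1,\nabla_1]A=0 .
\]
So $K$ satisfies the linearization of \eqref{FL}, and $\delta$ extends to a derivation of $\cJ$ that commutes with $\partial_1$ and $\bar\partial_1$. The identities $\delta L=\nabla_1A$ and $\delta\bar L=\bar\nabla_1A$ say that $\delta-\ad A$ commutes with $\nabla_1$ and $\bar\nabla_1$. By the first step it is diagonalized by $W$ and $\bar W$, and
\begin{equation}\label{lax}
\delta R=[A,R],\qquad \delta\bar R=[A,\bar R].
\end{equation}

\emph{Commutativity.} Write $\lambda^{2j}R=L_j-C_j$. By \eqref{lax},
\[
\partial_iL_j-\partial_jL_i-[L_i,L_j]=\bigl([\lambda^{2i}R,\lambda^{2j}R]-[C_i,C_j]\bigr)_{\ge0}=0 .
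\]
Two negative flows are treated in the same way, with the projection on negative powers. For a mixed pair, \eqref{lax} gives
\[
\partial_j\bar L_k=[L_j,\bar L_k]_{<0},\qquad \bar\partial_kL_j=[\bar L_k,L_j]_{\ge0},
\]
so that $\partial_j\bar L_k-\bar\partial_kL_j=[L_j,\bar L_k]$. Thus for any two flows
\[
[\delta-\ad A,\ \delta'-\ad A']=[\delta,\delta'].
\]
This derivation annihilates $R$, and hence $R_1=r-q$. It commutes with $\partial_1$ and $\bar\partial_1$, so it is zero.

\emph{Mirror symmetry.} The substitution $q\leftrightarrow r$, $\partial_1\to-\partial_1$, $\bar\partial_1\to-\bar\partial_1$ preserves \eqref{FL}. It induces an automorphism $\iota$ of $\g$ that changes the signs of $h$, $\nabla_1$ and $\bar\nabla_1$. So $\iota W\iota^{-1}$ diagonalizes $\nabla_1$. By \eqref{gauss} and the uniqueness of $X$ and $Y$, it equals $W$ times a graded automorphism. Hence $\iota R=-R$, and likewise $\iota\bar R=-\bar R$. Since $\iota w=w$, the map $\iota$ reverses all flows \eqref{flows}. \qed

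\section{Proof of Proposition \ref{prop-hol}.}\label{app-hol}

We factor each holonomy in two ways and compare the powers of $\lambda$ in the factors.

\emph{The positive holonomy.} By the Campbell--Hausdorff formula, $M=E(\mu)$ with $\mu\in\xi\,\g[\lambda][[\xi]]$. Working order by order in $\xi$, we can write
\[
M=E(b)\,m\,E(a),
\]
where $a$ is $\cP^+$-valued, $b$ is $\cP^-$-valued and $m$ is graded. At each order in $\xi$, all three are \emph{polynomial in $\lambda$}.

On the other hand, $L_j=\lambda^{2j}R+O(\lambda^{-1})$. So the diagonal form of $\nabla_j$ is $\partial_j-\ad(\lambda^{2j}h+H_j)$ with $H_j\in\lambda^{-2}\g_0[[\lambda^{-2}]]$. Since $\ad h$ commutes with $\partial_j$ and with $\ad H_j$, we obtain
\[
M=(\Tp W)\,\kappa\,\varphi^{-h}\,W^{-1},\qquad \varphi=1-\xi\lambda^2 .
\]
Here $\kappa=1+O(\lambda^{-2})$ is graded and is a power series in $\lambda^{-2}$ and $\xi$. Put
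\[
A=\Tp X,\qquad C=\Tp Y-\varphi\,\kappa Y .
\]
Then $M=E(A)E(C)\,\kappa\varphi^{-h}E(-X)$. By \eqref{gauss} and the uniqueness of the factorization,
\begin{equation}\label{abm}
b=C^A,\qquad m\,\varphi^{h}=\beta(A,C)\,\kappa,\qquad a=\varphi\,\kappa^{-1}A^C-X .
\end{equation}

Write $A=\lambda^{-1}\hat A$ and $C=\lambda\hat C$. Then
\[
\hat A=\Tp q+O(\lambda^{-2}),\qquad \hat C=\xi r+O(\lambda^{-2})
\]
are power series in $\lambda^{-2}$ and $\xi$, and $\hat C$ has no constant term. So the quasi-inverses in \eqref{abm} exist, and
\begin{gather*}
b=\lambda\xi\,r^{\xi\Tp q}+O(\lambda^{-1}),\qquad
a=-\lambda\xi\,(\Tp q)^{\xi r}+O(\lambda^{-1}),\\
m\,\varphi^h=\beta(\Tp q,\xi r)+O(\lambda^{-2}).
\end{gather*}
The left-hand sides are polynomial in $\lambda$ at each order in $\xi$. Hence the remainders vanish, which proves \eqref{Mp}.

The last identity in \eqref{abm} now reads
\[
\lambda^{-1}X=\xi\,(\Tp q)^{\xi r}+(\lambda^{-2}-\xi)\,\kappa^{-1}\hat A^{\hat C}.
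\]
Both sides are power series in $\lambda^{-2}$ and $\xi$. We may therefore put $\xi=\lambda^{-2}$, which gives the first formula \eqref{XX}.

\emph{The negative holonomy.} Here $\bar M=E(\mu)$ with $\mu\in\eta\lambda^{-1}\g[\lambda^{-1}][[\eta]]$. So in $\bar M=E(b)\,m\,E(a)$ the factors are polynomial in $\lambda^{-1}$ at each order in $\eta$. At $\lambda=\infty$ we have $a=b=0$ and $m=1$.

The diagonal form of $\bar\nabla_k$ in the gauge $\bar W$ is $\bar\partial_k-\ad(\lambda^{-2k}h+\bar H_k)$ with $\bar H_k\in\g_0[[\lambda^2]]$. Hence \eqref{abm} holds with $\bar X,\bar Y,\Tn$ in place of $X,Y,\Tp$. Now $\varphi=1-\eta\lambda^{-2}$, and $\kappa$ is a power series in $\lambda^2$ and $\eta$ that equals $1$ at $\eta=0$.

This time $A=\lambda\hat A$ and $C=\lambda^{-1}\hat C$, where $\hat A$ and $\hat C$ are power series in $\lambda^2$ and $\eta$, and $\hat C$ has no constant term. Therefore $\lambda b$, $m\varphi^h$ and
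\begin{equation}\label{la}
\lambda a=(\lambda^2-\eta)\,\kappa^{-1}\hat A^{\hat C}-\lambda\bar X
\end{equation}
contain no negative powers of $\lambda$. By the first factorization they contain no positive powers either, so they do not depend on $\lambda$. In particular $m=\varphi^{-h}$.

The terms of order $\lambda^{-1}$ in \eqref{MW} give $\lambda a+\lambda b+w=\Tn w$. Thus $\lambda a=\Delta q$ and $\lambda b=\Delta r$, which proves \eqref{Mn}. Putting $\eta=\lambda^2$ in \eqref{la} gives the second formula \eqref{XX}. \qed

\end{document}
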